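\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\vp}{\varphi}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\dist}{dist}

\title[Sharp elliptic Harnack's inequality]{Sharp elliptic Harnack's inequality for a singular nonlinear parabolic equation in non-divergence form}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We find the optimal form of elliptic Harnack's inequality for the equation $\partial_tu=|\nabla u|^{q-p}\operatorname{div}(|\nabla u|^{p-2}\nabla u)$ in the whole singular supercritical range. We characterize exactly the intrinsic cylinders in which the inequality holds, and for each of them we determine the best constant up to factors depending only on $n$, $p$ and $q$. The answer involves a second critical exponent. As the cylinder becomes infinitely wide, we compute the limit of the best constant exactly.
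\end{abstract}
\maketitle

\section{Introduction}

Kurkinen, Parviainen and Siltakoski \cite[Theorem 2.1]{KPS} showed that non-negative viscosity solutions of
\begin{equation}\label{eq}
\partial_tu=|\nabla u|^{q-p}\operatorname{div}\big(|\nabla u|^{p-2}\nabla u\big)
\end{equation}
satisfy Harnack's inequality on a single time level when $q$ is singular and supercritical. For each $\sigma>1$ they found constants $c$ and $\gamma$ such that
\begin{equation}\label{harnack}
\gamma^{-1}\sup_{B_r(x_0)}u(\cdot,t_0)\le u(x_0,t_0)\le\gamma\inf_{B_r(x_0)}u(\cdot,t_0),
\end{equation}
provided that the equation holds in $B_{\sigma r}(x_0)$ for $|t-t_0|<cu(x_0,t_0)^{2-q}(\sigma r)^q$. Their range of exponents is optimal among $p,q>1$. Their constants come from a chain of balls, and both grow exponentially in $1/(\sigma-1)$.

Here we determine for which pairs $(\sigma,c)$ the inequality is true and how large $\gamma$ has to be. Theorem \ref{thm:main} states that \eqref{harnack} holds if and only if $c>c_*(\sigma)$, where the threshold is read off from the solution with an infinite point source in a ball. It gives matching upper and lower bounds for the best $\gamma$, uniformly over all such pairs. If $c$ is large enough, the best constant behaves as
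\[
\gamma\asymp\Big(\frac{\sigma}{\sigma-1}\Big)^{\max\{\frac q{2-q},\,\beta\}},
\]
with a logarithmic correction when the two exponents coincide. Here $-\beta$ is the homogeneity of the singular $p$-harmonic function in a half-space.

The proof uses no earlier Harnack's inequality. Its main step is the following observation. If $w$ and $W$ are the powers $-(2-q)/q$ of an arbitrary solution and of the point source solution, then $\sup_z(w(z+h,t)-W(z,t))$ is the same power of a supersolution. This supersolution has the initial values of $u$, but we know nothing about its lateral values. We therefore prove a comparison principle that needs no lateral data.

For $q=p$, elliptic Harnack's inequality is due to DiBenedetto \cite[Chapter VII]{DB}; see \cite{BIV,DGV} for further developments. The intrinsic inequalities with a waiting time for \eqref{eq} were obtained by Parviainen and V\'azquez \cite{PV} and by Kurkinen and Siltakoski \cite{KS}. More recently, Jeffres and Li \cite{JL} proved explicit inequalities of Li--Yau type between two different time levels for solutions on closed manifolds. To our knowledge, the threshold and the optimal constants in \eqref{harnack} are new also for $q=p$.

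Several of our tools have a history. The supremum above is a variant of the Minkowski convolutions of Ishige, Liu and Salani \cite{ILS}, which build on \cite{ALL}. The comparison argument uses sup-convolutions of variable radius, as introduced by Caffarelli \cite{Caf}, and matches diffusion matrices through their square roots as in \cite{IL}. Infinite point sources for fast diffusion were studied by Chasseigne and V\'azquez \cite{CV}. Exponents of the same nature as our second critical one occur for boundary singularities of elliptic equations with absorption \cite{BV}.

\section{Main Results}

Throughout, $n\ge2$, $p>1$, and $q$ satisfies the range condition of \cite{KPS},
\begin{equation}\label{range}
\max\Big\{1,\frac{2(n-p)}{n-1}\Big\}<q<2.
\end{equation}
We write \eqref{eq} as $\partial_tu=\Delta_p^qu$, where
\[
\Delta_p^qu=\Tr(A(\nabla u)D^2u),\qquad A(\xi)=|\xi|^{q-2}\Big(I+(p-2)\frac{\xi\otimes\xi}{|\xi|^2}\Big),
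\]
and we put $\Delta_p^N=\Delta_p^2$. The letter $C$ denotes positive constants depending only on $n,p,q$, and $f\asymp g$ means $C^{-1}g\le f\le Cg$. Set
\[
a=\frac q{2-q},\qquad b=\frac{2(p-1)}{2-q},\qquad L=\Big(\frac{a^{2-q}}{q(b-n+1)}\Big)^{1/q}.
\]
By \eqref{range}, $a>1$ and $b>n-1$. We use the convention $0^{-a}=\infty$.

For $\sigma>1$ and $c>0$, let $\gamma_\pm=\gamma_\pm(\sigma,c)\in[1,\infty]$ be the smallest constants such that
\[
\sup_{B_r(x_0)}u(\cdot,t_0)\le\gamma_+u(x_0,t_0),\qquad u(x_0,t_0)\le\gamma_-\inf_{B_r(x_0)}u(\cdot,t_0)
\]
for every viscosity solution $u\ge0$ in the backward cylinder
\[
B_{\sigma r}(x_0)\times(t_0-\theta(\sigma r)^q,t_0],\qquad\theta=cu(x_0,t_0)^{2-q}>0.
\]
All our examples exist for all later times. Hence $\max\{\gamma_+,\gamma_-\}$ is also the best constant in \eqref{harnack} for the two-sided cylinders of \cite{KPS}.

For $y\in B_R=B_R(0)$, let $V_R(\cdot,y)$ be the largest solution of
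\begin{equation}\label{stat}
\Delta_p^qV=\frac V{2-q}
\end{equation}
in $B_R\setminus\{y\}$ that vanishes on $\partial B_R$. It is constructed in Section \ref{sec:V}. Define
\[
\Theta(\sigma)=V_\sigma(0,e_n)^{q-2},\qquad c_*(\sigma)=\sigma^{-q}\Theta(\sigma),\qquad\sigma_*(c)=\inf\{\sigma>1:c_*(\sigma)<c\}.
\]
We will see that $c_*$ is continuous and decreases strictly to zero, so that $c>c_*(\sigma)$ is equivalent to $\sigma>\sigma_*(c)$. Finally, $\beta=\beta(n,p)>0$ is the exponent for which there is a positive $p$-harmonic function $K$ in $\{x_n>0\}$ that is homogeneous of degree $-\beta$ and vanishes on $\{x_n=0\}\setminus\{0\}$. Such an exponent exists and is unique, see \cite{PoV,Tol}.

\begin{theorem}[Sharp elliptic Harnack's inequality]\label{thm:main}
Assume \eqref{range}. Let $\sigma>1$, $c>0$ and $\Lambda=\sigma/(\sigma-1)$.
\begin{enumerate}[\upshape(i)]
\item The constant $\gamma_+$ is finite if and only if $c>c_*(\sigma)$, and then
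\[
\gamma_+(\sigma,c)\asymp\Theta(\sigma)^{\frac1{2-q}}\Big(\frac\sigma{\sigma-\sigma_*(c)}\Big)^{a}.
\]
\item The constant $\gamma_-$ is always finite, and
\[
\gamma_-(\sigma,c)\asymp\Lambda\Big(1+\frac1{c\sigma^q}\Big)^{\frac1{2-q}}.
\]
\item The function $\Theta$ is non-increasing, tends to $L^q$ as $\sigma\to\infty$, and satisfies
\[
\Theta(\sigma)\asymp\begin{cases}1&\text{if }a>\beta,\\1+\log\Lambda&\text{if }a=\beta,\\\Lambda^{(2-q)(\beta-a)}&\text{if }a<\beta.\end{cases}
\]
\item For every $T>0$,
\begin{align*}
\lim_{\sigma\to\infty}\gamma_+(\sigma,T\sigma^{-q})&=\big(1-LT^{-1/q}\big)_+^{-a},\\
\lim_{\sigma\to\infty}\gamma_-(\sigma,T\sigma^{-q})&=\big(1+LT^{-1/q}\big)^{a}.
\end{align*}
\end{enumerate}
\end{theorem}

In particular $\gamma_-\le C\gamma_+$, so (i) describes the best constant in \eqref{harnack}. For $c\ge c_*(\frac{1+\sigma}2)$ it is comparable to $\Lambda^{\max\{a,\beta\}}$ if $a\ne\beta$, and to $\Lambda^a(1+\log\Lambda)^{1/(2-q)}$ if $a=\beta$. A single $c$ works for all $\sigma>1$ if and only if
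\[
q>\frac{2\beta}{1+\beta}.
\]
For $p=2$ we have $\beta=n-1$, and this critical value is $2(n-1)/n$. It lies inside the range \eqref{range} when $n\ge3$, so all three cases of (iii) occur. The threshold in (i) and the limits in (iv) are exact, but for finite $\sigma$ we determine $\gamma_\pm$ only up to the constants in $\asymp$.

The upper bounds in (i) and (iv) come from the following estimate.

\begin{theorem}\label{thm:two}
Assume \eqref{range}. Let $R,\delta>0$, and let $u\ge0$ be a viscosity solution of \eqref{eq} in $B_{R+\delta}\times(0,T]$. If $x,y\in B_R$ are distinct, $u(x,T)>0$ and $0<\eta<1$, then
\[
(1-\eta)u(y,T)\le\Big(u(x,T)^{-1/a}-T^{-1/q}V_R(x,y)^{-1/a}\Big)_+^{-a}+C_\eta\Big(\frac T{\delta^q}\Big)^{\frac1{2-q}},
\]
where $C_\eta$ depends only on $n,p,q,\eta$.
\end{theorem}

For positive solutions in $\R^n\times(0,T]$, letting $R,\delta\to\infty$ and using \eqref{Vbounds} below gives $|\nabla u^{-1/a}|\le Lt^{-1/q}$. At a formal level, this global case also follows by combining the estimates in \cite{EV,JL} with that of B\'enilan and Crandall \cite{BC}.

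\section{Preliminaries}

We use the viscosity solutions of Ohnuma and Sato \cite{OS}. A $C^2$ function $\vp$ is \emph{admissible} at $(x_0,t_0)$ if $\nabla\vp(x_0,t_0)\neq0$, or if near this point
\[
|\vp(x,t)-\vp(x_0,t_0)-\partial_t\vp(x_0,t_0)(t-t_0)|\le f(|x-x_0|)+g(t-t_0).
\]
Here $f\in C^2([0,\infty))$, $f(0)=f'(0)=f''(0)=0$, $f''>0$ on $(0,\infty)$, and $\Delta_p^qf(|x|)\to0$ as $x\to0$. The function $g\in C^1(\R)$ is even, positive away from zero, and $g(0)=g'(0)=0$.

A continuous function $u$ is a \emph{supersolution} if $\partial_t\vp\ge\Delta_p^q\vp$ at each point where an admissible $\vp$ touches $u$ from below. The right side is read as zero if $\nabla\vp=0$. It is a \emph{subsolution} if $-u$ is a supersolution, and a \emph{solution} if it is both. Solutions in $B\times(0,T]$ are understood to be continuous up to the time $T$. If $u$ is a solution, so are $-u$, $u+k$ and $ku(\rho x,k^{q-2}\rho^qt)$ for $k,\rho>0$.

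We rely on the following known results.

\begin{theorem}\label{thm:known}
Let $p>1$ and $1<q<2$.
\begin{enumerate}[\upshape(a)]
\item \textup{\cite[Theorem 3.1]{OS}} Let $v$ be a subsolution and $u$ a supersolution in $\Omega\times(0,T)$, with $\Omega$ bounded. If $\infty\ne\limsup v\le\liminf u\ne-\infty$ at each point of the parabolic boundary, then $v\le u$.
\item \textup{\cite{OS}, \cite[Section 5]{IJS}} Locally uniform limits of solutions are solutions. In a cylinder over a ball, any continuous data on the parabolic boundary are attained by a solution that is continuous in the closed cylinder.
\item \textup{\cite[Theorem 1.1]{IJS}} If $u$ is a solution, then $u$ and $\nabla u$ are locally H\"older continuous, uniformly over bounded families of solutions.
\item \textup{\cite[Lemma 4.1]{KPS}} There is $\lambda=\lambda(n,p,q)$ such that the function $\lambda(t/\rho^q)^{\frac1{2-q}}(1-|x/\rho|^{\frac q{q-1}})^{-a}$ is a supersolution in $B_\rho\times(0,\infty)$.
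\end{enumerate}
\end{theorem}

By (a) and (b), a non-negative solution that is continuous in a closed cylinder over a ball extends to all later times. By (a) and (d), a subsolution that is continuous in $\overline B_\rho(x)\times[t-\tau,t]$ satisfies
\begin{equation}\label{barrier}
u(x,t)\le\max_{\overline B_\rho(x)}u(\cdot,t-\tau)+\lambda(\tau/\rho^q)^{\frac1{2-q}}.
\end{equation}
Near a point where $\nabla u\ne0$, part (c) shows that a solution $u$ solves a linear uniformly parabolic equation with H\"older coefficients. It is therefore smooth there by Schauder theory. If also $u>0$, then in terms of $w=u^{-1/a}$ the equation reads
\begin{equation}\label{weq}
a^{2-q}\partial_tw=w^2\Delta_p^qw-bw|\nabla w|^q,
\end{equation}
because $(a+1)(2-q)=2$ and $b=(p-1)(a+1)$. This change of variable exchanges sub- and supersolutions.

We call $Z=Z(x)$ a subsolution, supersolution or solution of \eqref{stat} if $t^{1/(2-q)}Z$ is one of \eqref{eq} for $t>0$. For smooth functions without critical points this is the classical notion. By (a), the comparison principle holds for \eqref{stat} in bounded open sets. The equation is invariant under $Z\mapsto k^aZ(k\,\cdot)$. Substituting $w=\ell t^{-1/q}|x|$ into \eqref{weq}, we see that
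\begin{equation}\label{cone}
(\ell|x|)^{-a}\text{ is a subsolution of \eqref{stat} at a point }x\ne0\iff\ell\ge L,
\end{equation}
and that it is a solution for $\ell=L$.

Finally, the odd extension of $K$ is $p$-harmonic in $\R^n\setminus\{0\}$. Its gradient does not vanish, by homogeneity and Hopf's lemma. Hence it is smooth, and for $x_n>0$,
\begin{equation}\label{K}
K\asymp x_n|x|^{-\beta-1},\qquad|\nabla K|\asymp|x|^{-\beta-1},\qquad|D^2K|\le C|x|^{-\beta-2}.
\end{equation}

\section{A local gradient estimate}

We begin by applying Bernstein's method to \eqref{weq}. The range condition enters as $b>n-1$.

\begin{proposition}\label{prop:grad}
If $u\ge0$ is a solution in $B_R\times(0,T]$, then
\[
|\nabla u|\le Cu\big(u^{1/a}T^{-1/q}+R^{-1}\big)\qquad\text{at }(0,T).
\]
In particular, on a connected set each time slice of a non-negative solution is either positive or identically zero.
\end{proposition}

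\begin{proof}
If $u(0,T)=0$, the gradient vanishes there. Otherwise we scale so that $R=1$ and $u(0,T)=1$. After an arbitrarily small shrinking of the cylinder, we may assume that $\nabla u$ is bounded. Let $w=(1+u)^{-1/a}\le1$ and $G=|\nabla w|$. It suffices to show that
\[
G<\Phi:=k\big(t^{-1/q}+(1-|x|^2)^{-1}\big)\qquad\text{for }t<T,
\]
where $k=k(n,p,q)$ is large. If this fails, then at a first point of contact $w$ is smooth and
\[
G=\Phi,\qquad\nabla G=\nabla\Phi,\qquad D^2G\le D^2\Phi,\qquad\partial_tG\ge\partial_t\Phi\ge-k^{-q}G^{q+1}.
\]
Choose coordinates so that $\nabla w=Ge_n$ at this point, and put
\[
P=A(e_n),\qquad X=wG^{-2}(w_{ij})_{i,j<n},\qquad Y=wG^{-2}\nabla G.
\]
At the point we have $G_i=w_{in}$ and $G_{ij}=w_{ijn}+G^{-1}\sum_{l<n}w_{li}w_{lj}$. Therefore
\[
\partial_n\Delta_p^Nw=\Tr(PD^2G)-\frac1G\sum_{i,j<n}w_{ij}^2+\frac{p-3}G\sum_{i<n}G_i^2 .
\]
Differentiating \eqref{weq} with respect to $x_n$ now gives
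\begin{align*}
a^{2-q}\frac{\partial_tG}{G^{q+1}}={}&\big(2+(q-2)Y_n\big)\big(\Tr X+(p-1)Y_n\big)-\Tr(X^2)\\
&+(p-3)\sum_{i<n}Y_i^2+\frac{w^2}{G^3}\Tr(PD^2G)-b-qbY_n.
\end{align*}
We have $|Y|\le|\nabla\Phi|/\Phi^2\le2/k$ and $|D^2\Phi|\le C\Phi^3/k^2$. Moreover, $s\Tr X-\Tr(X^2)\le(n-1)s^2/4$ for all $s\in\R$. Hence
\[
-a^{2-q}k^{-q}\le n-1-b+C/k,
\]
which is false for large $k$.
\end{proof}

\begin{corollary}\label{cor:cyl}
There is $r_0=r_0(n,p,q)\in(0,\frac12)$ such that every solution $u\ge0$ in $B_1\times(0,1]$ with $u(0,1)=1$ satisfies
\[
u\ge\tfrac14\quad\text{and}\quad|\nabla u|\le1/r_0\qquad\text{in }\overline B_{r_0}\times[1-r_0^q,1].
\]
\end{corollary}

\begin{proof}
In $B_{1/2}\times[\frac12,1]$ we have $|\nabla u|\le C$ wherever $u\le2$. So there is $\rho=\rho(n,p,q)$ such that $|u(\cdot,t)-u(0,t)|\le\frac14$ in $\overline B_\rho$ whenever $t\ge\frac12$ and $u(0,t)\le\frac32$. Suppose that $|u(0,1-\tau)-1|=\frac12$ for some $\tau\le\frac12$. Then \eqref{barrier}, applied to $\pm u$, gives $\frac12\le\frac14+\lambda(\tau/\rho^q)^{1/(2-q)}$, so that $\tau\ge1/C$. Thus $\frac12\le u(0,t)\le\frac32$ for $t\ge1-1/C$, and the claim follows.
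\end{proof}

\section{A viscosity solution with an infinite point source}\label{sec:V}

In this section we construct $V_R$ and prove part (iii) of Theorem \ref{thm:main}. The approximating solutions will later serve as examples.

\begin{lemma}\label{lem:V}
Let $y\in B_R$ and $d=R-|y|$. There is a positive solution $V=V_R(\cdot,y)$ of \eqref{stat} in $B_R\setminus\{y\}$, vanishing continuously on $\partial B_R$, with the following properties.
\begin{enumerate}[\upshape(a)]
\item Let $u_{\rho,M}$ be the solution in $B_R\times(0,\infty)$ with initial values $M(\rho-|x-y|)_+$ and zero lateral values. Then
\[
t^{\frac1{2-q}}V(x)=\lim_{\rho\to0}\lim_{M\to\infty}u_{\rho,M}(x,t)\qquad\text{for }x\ne y.
\]
\item Let $D\subset B_R\setminus\{y\}$ be open, and let $Z\in C(\overline D\setminus\{y\})$ be a subsolution of \eqref{stat} in $D$. If $Z\le V$ on $\partial D\setminus\{y\}$, then $Z\le V$ in $D$.
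\item We have
\begin{equation}\label{Vbounds}
L^{-a}\big(|x-y|^{-a}-d^{-a}\big)\le V(x)\le L^{-a}|x-y|^{-a},
\end{equation}
\begin{equation}\label{Vgrad}
0<|\nabla V(x)|\le\frac{CV(x)}{\dist(x,\partial B_R\cup\{y\})}.
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
\textbf{(Step 1)} Let $\rho<d/4$. The functions $u_{\rho,M}$ increase with $\rho$ and $M$, and by uniqueness
\begin{equation}\label{scaleM}
u_{\rho,M}(x,t)=Mu_{\rho,1}(x,M^{q-2}t).
\end{equation}
Their limit as $M\to\infty$ therefore has the form $t^{1/(2-q)}V^\rho(x)$, with $V^\rho=\infty$ in $B_\rho(y)$. For $|x-y|>\rho$, comparison with the barrier of Theorem \ref{thm:known}(d) centered at $x$ gives
\[
V^\rho(x)\le\lambda(|x-y|-\rho)^{-a}.
\]
By Theorem \ref{thm:known}(b) and (c), $V^\rho$ solves \eqref{stat} in $B_R\setminus\overline B_\rho(y)$. In the annulus $R-d/2<|x|<R$ and for $t\le1$, the functions $u_{\rho,M}$ lie below a multiple of the supersolution $R^2-|x|^2$ that is independent of $\rho$ and $M$. Hence the decreasing limit $V=\lim_{\rho\to0}V^\rho$ solves \eqref{stat} in $B_R\setminus\{y\}$, vanishes continuously on $\partial B_R$, and satisfies $V\le\lambda|x-y|^{-a}$. This gives (a).

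\textbf{(Step 2)} By Proposition \ref{prop:grad}, the functions $(1+u_{\rho,M}(\cdot,1))^{-1/a}$ are locally Lipschitz in $B_R$, uniformly in $M$. Their limit vanishes in $B_\rho(y)$, so $V^\rho(x)\to\infty$ as $|x-y|\downarrow\rho$. A function $Z$ as in (b) is bounded in $\overline D\setminus B_\rho(y)$. Thus $Z\le V^\rho$ by comparison, and (b) follows as $\rho\to0$.

\textbf{(Step 3)} By \eqref{cone}, the left side of \eqref{Vbounds} is a subsolution of \eqref{stat}. It is non-positive on $\partial B_R$, so (b) gives the lower bound. Then $V>0$ by Proposition \ref{prop:grad}.

For the upper bound, let $S=\sup|x-y|^aV(x)\le\lambda$, and let $x_k$ be a maximizing sequence. It stays away from $\partial B_R$. Put $r_k=|x_k-y|$. Along a subsequence $(x_k-y)/r_k\to z_0$, and the functions $r_k^aV(y+r_kz)$ converge uniformly near $z_0$ to a solution of \eqref{stat}. This solution is touched from above at $z_0$ by $S|z|^{-a}$. Hence $S\le L^{-a}$ by \eqref{cone}.

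The upper bound in \eqref{Vgrad} follows from \eqref{Vbounds} and Proposition \ref{prop:grad}. For $k>1$, apply (b) to $k^aV(y+k(x-y))$ in the ball $y+k^{-1}(B_R-y)$ punctured at $y$. Differentiating at $k=1$, we obtain $(x-y)\cdot\nabla V\le-aV<0$.
\end{proof}

By (b), $V$ is indeed the largest solution. Consequently $V_R(x,y)$ is invariant under rotations and non-decreasing in $R$, and $V_{kR}(kx,ky)=k^{-a}V_R(x,y)$. In particular
\begin{equation}\label{V0}
V_R(0,y)^{q-2}=|y|^q\,\Theta(R/|y|).
\end{equation}

\begin{lemma}\label{lem:Theta}
The function $\Theta$ is continuous and non-increasing, and it tends to $L^q$ as $\sigma\to\infty$. Moreover, $\Theta(\sigma)\le C\Theta(2\sigma-1)$.
\end{lemma}

\begin{proof}
Monotonicity was just noted, and the limit follows from \eqref{Vbounds}. Let $\sigma'=1+k(\sigma-1)$ with $1<k\le2$. The ball $e_n+k^{-1}(B_{\sigma'}-e_n)$ is contained in $B_\sigma$. Lemma \ref{lem:V}(b) and \eqref{Vgrad} give
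\[
k^aV_{\sigma'}(0,e_n)\le V_\sigma\big((1-k^{-1})e_n,e_n\big)\le\exp(C(k-1))\,V_\sigma(0,e_n).
\]
Thus $\Theta(\sigma')\le\Theta(\sigma)\le\exp(C(k-1))\Theta(\sigma')$, which proves the remaining claims.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}\textup{(iii)}]
By Lemma \ref{lem:Theta}, it remains to estimate $\Theta(\sigma)$ when $d=\sigma-1$ is small. Put
\[
\nu=2-q-\frac q\beta=\frac{(2-q)(\beta-a)}\beta.
\]

\textbf{(Step 1)} We prove the upper bounds. Move the ball so that the pole of $V$ is the origin and the center is $e_n$. On $\partial B_1(e_n)$ we have $x_n=|x|^2/2$. By \eqref{K} we can fix $M$ such that
\[
H:=K-M|x|^{1-\beta}\le0\qquad\text{on }\partial B_1(e_n)\setminus\{0\}.
\]
Fix a large $h_0=h_0(n,p)$ and let $D=\{x\in B_1(e_n):H>h_0\}$. In $D$ we have $H\le C|x|^{-\beta}$, so $|x|$ is small. Since $\Delta_p^NK=0$ and $|\nabla H-\nabla K|\le C|x||\nabla K|$, we obtain in $D$
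\[
|\nabla H|\asymp|x|^{-\beta-1}\ge C^{-1}H^{1+1/\beta},\qquad|\Delta_p^NH|\le C|x|^{-\beta-1}\le CH^{-1-1/\beta}|\nabla H|^2.
\]
In $D'=D\setminus\overline B_{d/2}$ we have $H\le h_1:=Cd^{-\beta}$. Let $F$ solve
\[
-F'(h)=C_1\big(h^{-1-1/\beta}F(h)+h^{\nu-1}\big)\quad\text{on }[h_0,h_1],\qquad F(h_1)=C_2h_1^\nu,
\]
and put $\psi(h)=\int_{h_0}^hF^{-1/(2-q)}$. This function is increasing and convex, so $\psi(h)\le h\psi'(h)$. If $C_1$ is large, then in $D'$
\begin{align*}
\Delta_p^q\psi(H)&\ge\psi'(H)|\nabla H|^q\Big(-\frac{p-1}{2-q}F'(H)-CH^{-1-1/\beta}F(H)\Big)\\
&\ge\frac{H\psi'(H)}{2-q}\ge\frac{\psi(H)}{2-q},
\end{align*}
where we used $q+q/\beta+\nu-1=1$. Next,
\[
\psi\le h_1\psi'(h_1)=C_2^{-\frac1{2-q}}h_1^{a/\beta},
\]
while $V\ge C^{-1}d^{-a}$ on $\partial B_{d/2}$ by \eqref{Vbounds}. On the rest of $\partial D'$ we have $\psi(H)=0$. For large $C_2$, comparison thus gives $V\ge\psi(H)$ in $D'$.

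Fix a point $x_1$ on the segment from $0$ to $e_n$ with $H(x_1)\ge2h_0$. For small $d$ it belongs to $D'$. By \eqref{Vgrad},
\[
V(e_n)\ge C^{-1}V(x_1)\ge C^{-1}F(h_0)^{-\frac1{2-q}}.
\]
Since $h^{-1-1/\beta}$ is integrable at infinity, Gronwall's lemma yields
\[
\Theta(\sigma)\le CF(h_0)\le C\Big(h_1^\nu+\int_{h_0}^{h_1}h^{\nu-1}\,dh\Big).
\]
This is the desired upper bound in all three cases.

\textbf{(Step 2)} We turn to the lower bounds. For $a>\beta$ it suffices that $\Theta\ge L^q$. For the other cases, move the ball to $B=B_\sigma((1+2d)e_n)\subset\{x_n>d\}$, with the pole at $2de_n$. For $3d\le\rho\le1$ let
\[
m(\rho)=\sup_{B\cap\partial B_\rho}V/K.
\]
Positive multiples of $K$ are supersolutions of \eqref{stat}, so $V\le m(\rho)K$ in $B\setminus B_\rho$. We evaluate this at the center of $B$, and we use \eqref{K} and \eqref{Vbounds} on $\partial B_{3d}$. This gives
\begin{equation}\label{m}
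\Theta(\sigma)\ge C^{-1}m(\rho)^{q-2},\qquad m(\rho)\le m(3d)\le Cd^{\beta-a}.
\end{equation}
The case $a<\beta$ follows.

\textbf{(Step 3)} Let $a=\beta$. In $E=\{1\le|x|\le3,\ x_n\ge0\}$ put $f=\zeta(|x|)K+K^2$, where $\zeta$ is smooth, $\zeta(2)=1$ and $\zeta(1)=\zeta(3)=-\max_EK$. Then $|f|\le CK$. Moreover, $f\le0$ for $|x|\in\{1,3\}$ and $f\ge K$ for $|x|=2$.

Let $\mathcal L$ be the linearization of $\Delta_p^N$ at $K$. It has bounded coefficients in $E$ and no term of order zero. Also $\mathcal LK=0$, because multiples of $K$ are $p$-harmonic. Since $x\cdot\nabla K=-\beta K$,
\[
\mathcal Lf=K\mathcal L\zeta+2(p-1)\nabla K\cdot\nabla\zeta+2(p-1)|\nabla K|^2\ge C^{-1}-CK.
\]
For small $\eps>0$, the function $K_\eps=K-\eps f$ therefore satisfies in $E$
\[
K_\eps\ge K/2,\qquad|\nabla K_\eps|\asymp1,\qquad\Delta_p^NK_\eps\le-\eps\mathcal Lf+C\eps^2\le C\eps K.
\]
Let $3d\le\rho\le\frac12$ and $m=m(\rho)$, so that $m\le C$ by \eqref{m}. Choose $\eps=m^{2-q}/C_3$ with $C_3$ large. Then $mK_\eps$ is a supersolution of \eqref{stat} in $E$, and $m\rho^{-a}K_\eps(x/\rho)$ is one in $\rho E$. As $K$ is homogeneous of degree $-a$, the latter function dominates $V$ on the boundary of $B\cap\rho E$. By comparison, $m(2\rho)\le(1-\eps)m(\rho)$, and hence
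\[
m(2\rho)^{q-2}\ge m(\rho)^{q-2}+(2-q)/C_3.
\]
Iterating from $\rho=3d$ and using \eqref{m}, we get $\Theta(\sigma)\ge C^{-1}\log(1/d)$.
\end{proof}

\section{A local comparison principle}

Here we show that an ordering of initial values persists in the interior, up to a controlled error, whatever the lateral values are. We need a quantitative form of the fact that a strict supersolution cannot touch a solution from above.

\begin{lemma}\label{lem:touch}
There is $\kappa=\kappa(n,p,q)\in(0,1)$ with the following property. Let $\eps,\mu\in(0,1]$. Suppose that $u$ is a solution and $v-\mu t$ is a supersolution in a neighborhood of $Q=\overline B_1\times[-1,0]$. If
\[
|\nabla u|\le1\ \text{ and }\ u\le v+\eps\ \text{ in }Q,\qquad u(0,0)=v(0,0),
\]
then $\mu\le C\eps^\kappa$.
\end{lemma}

We first derive the comparison principle and prove the lemma afterwards.

\begin{proposition}\label{prop:comp}
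Let $u\ge0$ be a solution and $v\ge0$ a supersolution in $B_R\times(0,T)$, both continuous in the closed cylinder. If $u(\cdot,0)\le v(\cdot,0)$, then for $0<\eta<1$
\[
(1-\eta)u(0,T)\le v(0,T)+C_\eta(T/R^q)^{\frac1{2-q}}.
\]
\end{proposition}

\begin{proof}
By scaling we may take $R=T=1$. We extend $u$ beyond $t=1$.

\textbf{(Step 1)} Fix $\delta\in(0,1)$ and put
\[
k(t)=1+\delta t^{\kappa/q},\qquad s(t)=\int_0^tk^{q-2},\qquad m(x)=m_0(1-|x|^2)^{-a}.
\]
We claim that if $m_0=m_0(n,p,q,\delta)$ is large, then
\begin{equation}\label{claim}
u(x,t)<k(t)\big(v(x,s(t))+m(x)\big)\qquad\text{in }B_1\times[0,1].
\end{equation}
This holds at $t=0$ and near $\partial B_1$. If it fails, equality occurs for the first time at some $(\bar x,\bar t)$ with $\bar t>0$. Put
\[
H=u(\bar x,\bar t),\qquad\rho=\bar t^{\,1/q}H^{-1/a},\qquad\eps=\bar t^{\,1/q}m_0^{-1/a}.
\]
Since $H\ge m(\bar x)$, we have $\rho\le\eps(1-|\bar x|^2)$. For large $m_0$ it follows that $B_{2\rho}(\bar x)\subset B_1$ and $|m-m(\bar x)|\le C\eps H$ in $B_\rho(\bar x)$. By Corollary \ref{cor:cyl} and scaling,
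\[
u\ge\frac H4,\quad|\nabla u|\le\frac H{r_0\rho}\qquad\text{in }Q'=\overline B_{r_0\rho}(\bar x)\times[(1-r_0^q)\bar t,\bar t\,].
\]
Let $\hat v(x,t)=k(t)(v(x,s(t))+m(\bar x))$. Then $u\le\hat v+C\eps H$ in $Q'$, and $u=\hat v$ at $(\bar x,\bar t)$. In particular $\hat v>H/8$ near $Q'$ if $m_0$ is large.

Smooth changes of time, and addition of or multiplication by smooth functions of time, preserve admissibility. Since $s'=k^{q-2}$, we thus have near $Q'$, in the viscosity sense,
\[
\partial_t\hat v-\Delta_p^q\hat v\ge\frac{k'}k\hat v\ge C^{-1}\delta\,\bar t^{\,\kappa/q-1}H.
\]
Apply Lemma \ref{lem:touch} to $H^{-1}u(\bar x+r_0\rho x,\bar t+r_0^q\bar t\,t)$ and the same rescaling of $\hat v$. It gives
\[
\delta\,\bar t^{\,\kappa/q}\le C\eps^\kappa=C\,\bar t^{\,\kappa/q}m_0^{-\kappa/a}.
\]
This is false for large $m_0$, and \eqref{claim} follows.

\textbf{(Step 2)} Now let $H=u(0,1)$. We may assume that $H\ge1$. By Proposition \ref{prop:grad}, $u(\cdot,1)\ge(1-\eta/2)H$ in $\overline B_\rho$, where $\rho=C^{-1}\eta H^{-1/a}\le\frac12$. Hence \eqref{claim} bounds $v(\cdot,s(1))$ from below in this ball. As $1-\delta\le s(1)<1$, estimate \eqref{barrier} for $-v$ gives
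\[
v(0,1)\ge\Big(\frac{1-\eta/2}{1+\delta}-C\eta^{-a}\delta^{\frac1{2-q}}\Big)H-Cm_0.
\]
It remains to choose $\delta$ small in terms of $\eta$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:touch}]
Put $j=4q/(q-1)$ and $\rho=\eps^{1/(16j)}$. We may assume that $\eps$ is small and that $\mu>20\rho$. Choose $t_1\in(0,\eps)$ so that $|\nabla u|\le2$ and $u\le v+2\eps$ in $\overline B_1\times[-1,t_1]$. Let
\[
g(t)=\mu t/2-(\max\{t,0\}/t_1)^3.
\]
Fix smooth functions $\zeta,\chi$ with values in $[0,1]$ such that $\zeta$ is supported in $B_{3/4}$, $\zeta=1$ in $B_{1/2}$, $\chi(0)=0$, and $\chi=1$ outside $B_{1/4}$. The function $\ell=\rho\zeta$ satisfies $|D^2\ell|\le C\rho$. Being non-negative, it also satisfies $|\nabla\ell|^2\le C\rho\ell$.

Let $(\bar x,\bar z,\bar t)$ be a maximum point of
\[
\Psi(x,z,t)=u(x+\ell(x)z,t)-v(x,t)-|z|^j-3\eps\chi(x)+g(t)
\]
over $|x|\le\frac34$, $|z|\le1$, $-1\le t\le t_1$. We have $\Psi(0,0,0)=0$ and
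\[
\Psi\le2\eps+2\ell(x)-|z|^j-3\eps\chi(x)+g(t).
\]
It follows that $\ell(\bar x)>0$, $r:=|\bar z|\le\frac12$ and $-\frac12<\bar t<t_1$. So the maximum is interior. With $\bar y=\bar x+\ell(\bar x)\bar z$ and $\xi=\nabla u(\bar y,\bar t)$ we get
\begin{equation}\label{first}
\ell(\bar x)\xi=jr^{j-2}\bar z.
\end{equation}
We call $\bar x$ \emph{inner} if $|\bar x|\le\frac14$, and \emph{outer} otherwise. Near an inner point $\ell\equiv\rho$, and near an outer point $\chi\equiv1$.

\textbf{(Case 1)} Suppose that $\bar x$ is outer and $\xi\ne0$, or that $\bar x$ is inner and $|\xi|\ge\eps^{1/4}$. Then $u$ is smooth near $(\bar y,\bar t)$. Evaluating $\ell$, $\chi$ and their derivatives at $\bar x$, set
\[
\xi'=\xi+(\xi\cdot\bar z)\nabla\ell-3\eps\nabla\chi.
\]
The ratio $|\xi'-\xi|/|\xi|$ is at most $r|\nabla\ell|\le C\rho$ in the outer case and at most $C\eps^{3/4}$ in the inner case. Define the matrices
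\[
M=A(\xi)^{1/2}A(\xi')^{-1/2},\qquad N=\ell^{-1}(M-I-\bar z\otimes\nabla\ell).
\]
Since $A$ is smooth and homogeneous, $|M-I|\le C|\xi'-\xi|/|\xi|$. Hence $|N|\le Cr|\nabla\ell|/\ell$ in the outer case and $|N|\le C\eps^{3/4}/\rho$ in the inner case.

Let $z(x)=\bar z+N(x-\bar x)$, so that $x\mapsto x+\ell(x)z(x)$ has differential $M$ at $\bar x$. Up to an additive constant, the function
\[
\vp(x,t)=u(x+\ell(x)z(x),t)-|z(x)|^j-3\eps\chi(x)+g(t)
\]
touches $v$ from below at $(\bar x,\bar t)$. There $\nabla\vp=\xi'$ by \eqref{first}, and $D^2\vp=M^TD^2u\,M+E$, where
\[
|E|\le C\Big(|\xi|\big(r|D^2\ell|+|\nabla\ell||N|\big)+r^{j-2}|N|^2+\eps|D^2\chi|\Big).
\]
In the outer case, \eqref{first} gives $r^j\le\ell|\xi|$, and so $|E|\le C\rho|\xi|$. In the inner case, $|E|\le C(\eps^{3/2}\rho^{-2}+\eps)\le C\eps$. Since $MA(\xi')M^T=A(\xi)$, the equation for $u$ yields in both cases
\[
\mu\le\partial_t\vp-\Delta_p^q\vp=g'(\bar t)-\Tr(A(\xi')E)\le\frac\mu2+C|\xi|^{q-2}|E|\le\frac\mu2+C\rho.
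\]
Thus $\mu\le C\rho$.

\textbf{(Case 2)} Suppose that $\bar x$ is outer and $\xi=0$, or that $\bar x$ is inner and $|\xi|<\eps^{1/4}$. For small $\tau>0$ put $\delta=\tau^{2/j}$. Then
\[
(\tau/\delta^q)^{\frac1{2-q}}=\tau^{1+\alpha},\qquad\alpha=\frac{q-1}{2(2-q)}.
\]
By \eqref{barrier}, applied to $u$ and to $\mu t-v$, there are $y\in\overline B_\delta(\bar y)$ and $x\in\overline B_\delta(\bar x)$ such that
\[
u(y,\bar t-\tau)-v(x,\bar t-\tau)\ge u(\bar y,\bar t)-v(\bar x,\bar t)+\mu\tau-2\lambda\tau^{1+\alpha}.
\]
Let $z=(y-x)/\ell(x)$. For the choices of $\tau$ below, $(x,z,\bar t-\tau)$ lies in the domain of $\Psi$. Maximality and $g'\le\mu/2$ then give
\begin{equation}\label{flat}
\mu\tau/2\le2\lambda\tau^{1+\alpha}+|z|^j+3\eps\big(\chi(x)-\chi(\bar x)\big).
\end{equation}
In the outer case $\bar y=\bar x$ by \eqref{first}. As $\tau\to0$, we have $|z|^j=O(\tau^2)$ and the last term of \eqref{flat} vanishes. This contradicts $\mu>0$.

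In the inner case take $\tau=\eps^{1/8}$, so that $\delta=\rho^4$ and $|z|\le r+2\rho^3$. By \eqref{first}, $r^j\le\eps^{1/4}$. Hence $|z|^j\le C\eps^{3/16}$, and \eqref{flat} gives $\mu\le C(\eps^{\alpha/8}+\eps^{1/16})$.

The lemma follows with $\kappa=\min\{1/(16j),\alpha/8\}$.
\end{proof}

\section{Proof of the sharp elliptic Harnack's inequality}

We first prove Theorem \ref{thm:two}. We build a supersolution from $u$ and $V_R$, and compare it with $u$ by Proposition \ref{prop:comp}.

\begin{proof}[Proof of Theorem \ref{thm:two}]
We may assume that $u$ is positive and continuous in the closed cylinder. Indeed, we can add a small constant to $u$, shrink $\delta$ and the time interval slightly, and pass to the limit at the end. Put
\[
w=u^{-1/a},\qquad W(z,t)=t^{-1/q}V_R(z,y)^{-1/a},\qquad W(y,t)=0.
\]
By Lemma \ref{lem:V}, $W$ is continuous in $B_R\times(0,\infty)$, tends to infinity at $\partial B_R$, and satisfies $W\ge Lt^{-1/q}|z-y|$. For $z\ne y$ it is a smooth solution of \eqref{weq} with $\nabla W\ne0$. For $|h|\le\delta$ and $0<t\le T$ define
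\[
\omega(h,t)=\max_{z\in B_R}\big(w(z+h,t)-W(z,t)\big)\ge w(y+h,t)>0.
\]
This function is continuous. By the lower bound on $W$, it extends continuously to $t=0$ with $\omega(h,0)=w(y+h,0)$.

We claim that $v=\omega^{-a}$ is a supersolution in $B_\delta\times(0,T)$. Let an admissible $\vp$ touch $v$ from below at $(\bar h,\bar t)$, and let the maximum defining $\omega(\bar h,\bar t)$ be attained at $\bar z$. If $\bar z=y$, then $\vp$ also touches $u(y+\cdot,\cdot)$ from below, and the required inequality holds.

Suppose that $\bar z\ne y$, and let $\psi=\vp^{-1/a}$. The function
\[
w(z+h,t)-W(z,t)-\psi(h,t)
\]
has a local maximum equal to zero at $(\bar z,\bar h,\bar t)$. At the respective points we thus have
\[
w=W+\psi,\qquad\nabla w=\nabla\psi=\nabla W=:\xi\ne0.
\]
In particular $w$ is smooth there, and $\partial_tw=\partial_tW+\partial_t\psi$. Second derivatives in $(z,h)$ along the directions $(W\zeta,\psi\zeta)$, $\zeta\in\R^n$, give
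\[
w^2D^2w\le W^2D^2W+\psi^2D^2\psi.
\]
Subtracting the equations \eqref{weq} for $w$ and $W$, we obtain
\begin{align*}
a^{2-q}\partial_t\psi&=\Tr\big(A(\xi)(w^2D^2w-W^2D^2W)\big)-b(w-W)|\xi|^q\\
&\le\psi^2\Delta_p^q\psi-b\psi|\nabla\psi|^q.
\end{align*}
This means that $\partial_t\vp\ge\Delta_p^q\vp$, which proves the claim.

Now apply Proposition \ref{prop:comp} to $u(y+\cdot,\cdot)$ and $v$ in $B_\delta\times(0,T)$. Since $\omega(0,T)\ge w(x,T)-W(x,T)$, the theorem follows.
\end{proof}

It remains to deduce the bounds for $\gamma_\pm$ and to match them with examples.

\begin{proof}[Proof of Theorem \ref{thm:main}\textup{(i), (ii) and (iv)}]
By scaling, it suffices to consider solutions $u\ge0$ in $B_\sigma\times(0,T]$ with
\[
T=c\sigma^q,\qquad u(0,T)=1,\qquad r=1.
\]
We call these solutions \emph{normalized}, and we write $\sigma_*=\sigma_*(c)$.

\textbf{(Step 1)} We prove the upper bound in (i). Let $\sigma>\sigma_*$, $s=(\sigma+\sigma_*)/2$ and $\delta=\sigma-s$. Then
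\[
T':=c_*(s)\sigma^q=\Theta(s)(\sigma/s)^q<T.
\]
For $0<|y|\le1$, \eqref{V0} gives $V_s(0,y)^{q-2}\le\Theta(s)$. Hence $(T')^{-1/q}V_s(0,y)^{-1/a}\le s/\sigma$. Theorem \ref{thm:two}, used on the time interval $(T-T',T]$ with $R=s$, $x=0$ and $\eta=\frac12$, yields
\[
u(y,T)\le\big(2+C\Theta(s)^{\frac1{2-q}}\big)(\sigma/\delta)^a.
\]
As $2s-1\ge\sigma$, Lemma \ref{lem:Theta} gives $L^q\le\Theta(s)\le C\Theta(\sigma)$. This proves the upper bound.

\textbf{(Step 2)} We prove the lower bound in (i). Let $y\in B_\sigma\setminus\{0\}$, put $U=T^{1/(2-q)}V_\sigma(\cdot,y)$, and suppose that $U(0)<1$. For small $\rho$, the functions $u_{\rho,M}+1-u_{\rho,M}(0,T)$ from Lemma \ref{lem:V}(a) are normalized solutions. Passing to the limit, we find
\begin{equation}\label{examples}
\gamma_-^{-1}\le U(x)+1-U(0)\le\gamma_+\qquad\text{for }|x|\le1,\ x\ne y.
\end{equation}
Take $y=(\sigma/s)e_n$ with $1<s<\sigma$. By \eqref{V0}, $U(0)^{2-q}=c/c_*(s)$. So if $c_*(s)>c$, then \eqref{examples} with $x=e_n$ and \eqref{Vbounds} give
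\begin{equation}\label{lower}
\gamma_+\ge T^{\frac1{2-q}}L^{-a}\Big(\Big(\frac\sigma s-1\Big)^{-a}-\Big(\sigma-\frac\sigma s\Big)^{-a}\Big).
\end{equation}
If $c\le c_*(\sigma)$, we let $s\uparrow\sigma$ and obtain $\gamma_+=\infty$.

Assume from now on in this step that $c>c_*(\sigma)$, so that $T>\Theta(\sigma)$. Suppose first that $\sigma-\sigma_*\le(\sigma-1)/3$. Then
\[
\sigma_*>1,\qquad\sigma_*\ge\frac{2\sigma}3,\qquad\sigma-\frac\sigma{\sigma_*}\ge2\Big(\frac\sigma{\sigma_*}-1\Big).
\]
Letting $s\uparrow\sigma_*$ in \eqref{lower} proves the claim.

If instead $\sigma-\sigma_*>(\sigma-1)/3$, we have to show that $\gamma_+\ge C^{-1}\Theta(\sigma)^{1/(2-q)}\Lambda^a$. For $\sigma\ge2$ this follows from $\gamma_+\ge1$. For $\sigma<2$, let $V=V_R(\cdot,\sigma e_n)$ with $R=\sigma(2\sigma-1)$. The function $(t_+)^{1/(2-q)}V$ is a solution in $B_\sigma\times\R$. Indeed, in any smaller cylinder, the solution with the same boundary values coincides with it by uniqueness, first for $t\le0$ and then for $t\ge0$. A suitable time translate of it is normalized. By \eqref{Vbounds}, \eqref{V0} and Lemma \ref{lem:Theta},
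\[
\gamma_+\ge\frac{V(e_n)}{V(0)}\ge C^{-1}\Lambda^a\Theta(2\sigma-1)^{\frac1{2-q}}\ge C^{-1}\Lambda^a\Theta(\sigma)^{\frac1{2-q}}.
\]
This completes the proof of (i).

\textbf{(Step 3)} We prove (ii). Let $u$ be normalized and $\rho=r_0\min\{1,T^{1/q}\}$. By Corollary \ref{cor:cyl}, $u\ge\frac14$ in $\overline B_\rho\times[T-\rho^q,T]$. Put $\tau=\rho^q\min\{1,4^{q-2}L^q\}$. By \eqref{Vbounds} and comparison,
\[
u(x,t)\ge(t-T+\tau)^{\frac1{2-q}}V_\sigma(x,0)\qquad\text{in }(B_\sigma\setminus B_\rho)\times[T-\tau,T].
\]
For $|x|\le1$ we have $V_\sigma(x,0)\ge L^{-a}(1-\sigma^{-a})\ge L^{-a}/\Lambda$. Hence $u(\cdot,T)\ge C^{-1}\min\{1,T\}^{1/(2-q)}/\Lambda$ in $B_1$, which is the upper bound.

The normalized solution $1-x_n/\sigma$ shows that $\gamma_-\ge\Lambda$. Next consider $u_{\rho,M}$ in $B_\sigma$, with $y=0$ and any small $\rho$. By \eqref{scaleM}, $u_{\rho,M}(0,T)$ runs continuously from $0$ to $\infty$ as $M$ does. So one of these solutions is normalized. Letting $\rho\to0$, we obtain
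\[
\gamma_-^{-1}\le T^{\frac1{2-q}}V_\sigma(e_n,0).
\]
Comparison with $C(1-|x|^2/\sigma^2)$ in $B_\sigma\setminus B_{1/2}$ gives $V_\sigma(e_n,0)\le C/\Lambda$. This proves (ii).

\textbf{(Step 4)} We prove (iv). Fix $T$ and let $\sigma\to\infty$. Apply Theorem \ref{thm:two} with $R=\delta=\sigma/2$, taking one of the two points to be the origin and the other in $B_1\setminus\{0\}$. Note that $u(\cdot,T)>0$ by Proposition \ref{prop:grad}. The last term in the theorem tends to zero, and $V_R(x,y)^{-1/a}\le L+o(1)$ uniformly by \eqref{Vbounds}. Letting $\eta\to0$ afterwards, we get
\[
\limsup_{\sigma\to\infty}\gamma_+\le\big(1-LT^{-1/q}\big)_+^{-a},\qquad\limsup_{\sigma\to\infty}\gamma_-\le\big(1+LT^{-1/q}\big)^a.
\]

For the converse, use \eqref{examples} with $y=ke_n$, where $k>T^{1/q}/L$. By \eqref{Vbounds}, $U(0)<1$ and
\[
U(x)\to\big(LT^{-1/q}|x-ke_n|\big)^{-a}\qquad\text{as }\sigma\to\infty.
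\]
Now let $k\downarrow T^{1/q}/L$. The point $x=-e_n$ gives the matching lower bound for $\gamma_-$. If $T>L^q$, the point $x=e_n$ gives the one for $\gamma_+$. If $T\le L^q$, then $T\le\Theta(\sigma)$, and $\gamma_+=\infty$ for every $\sigma$ by (i).
\end{proof}

\end{document}
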